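\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the Boas--Khavinson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using only orthogonality and the Cauchy--Schwarz inequality, we show
that the Bohr radius~$K_n$ of the $n$-dimensional polydisc satisfies
$(1+K_n^2)^n\le n^2$ for $n>1$. This gives a short, self-contained
proof of the bounds of Boas and Khavinson, with their constants and in
every dimension $n>1$.
\end{abstract}

\maketitle

How much does a bounded power series owe to cancellation among its
terms? In one variable, a theorem published by Bohr in~1914 says that
no cancellation is needed near the origin.

\begin{theorem}[Bohr]
If $\sum_{k\ge0}c_kz^k$ maps the open unit disk into itself, then
$\sum_{k\ge0}|c_kz^k|<1$ for $|z|<1/3$. No larger radius has this
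property.
\end{theorem}

The sharp constant is due to Riesz, Schur, and Wiener; see~\cite{Bohr}.
This note concerns the extension to several variables found by Boas and
Khavinson~\cite{BK}. The one-variable theorem will not be used.

For a multi-index $\alpha$ of any length, put
$|\alpha|=\sum_j\alpha_j$, $\alpha!=\prod_j\alpha_j!$, and
$z^\alpha=\prod_jz_j^{\alpha_j}$. Integrals are taken over unit tori,
with Haar measure of total mass~$1$. For a polynomial~$Q$, we write
$\|Q\|_2$ for its $L^2$~norm on the torus and $\|Q\|_\infty$ for the
supremum of~$|Q|$ on the unit polydisc.

The \emph{Bohr radius}~$K_n$ is the largest number with the following
property: whenever $f(z)=\sum_\alpha c_\alpha z^\alpha$ is analytic
with $|f|<1$ in the open unit polydisc of dimension~$n$, we have
$\sum_\alpha|c_\alpha z^\alpha|<1$ for $\max_j|z_j|<K_n$. The function
$f(z)=z_1$ shows that $K_n\le1$.

\begin{theorem}[Boas and Khavinson]
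\label{main}
For every $n>1$,
\begin{equation*}
\frac1{3\sqrt n}<K_n<2\sqrt{\frac{\log n}{n}}.
\end{equation*}
\end{theorem}

The difficulty lies in the upper bound, which is now known to have the
correct order~\cite{DFOOS}; indeed, $nK_n^2\sim\log n$
by~\cite{BPS}. The proof in~\cite{BK} obtains a homogeneous polynomial
of degree about $\log n$ from the Kahane--Salem--Zygmund
inequality~\cite[Chapter~6]{Kahane}, tracks the constants for
$n\ge189$, and appeals to Bohr's theorem for smaller~$n$.

The simplest alternative that we know is due to Knese~\cite{Knese}, who
uses a construction of Maurizi and Queff\'elec~\cite{MQ} going back to
Bohnenblust and Hille~\cite{BH}. He links $\lfloor\log n\rfloor$ blocks
of $\lfloor n/\log n\rfloor$ variables by Fourier matrices, and obtains
the upper bound with $\sqrt e+o(1)$ in place of~$2$. His polynomials
have the merit of being explicit, but to reach Theorem~\ref{main} one
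must still control the roundings and treat small~$n$ separately.

We give up homogeneity and use all the square-free monomials at once,
weighted so that the two sums that matter are both equal to
$(1+K_n^2)^n$. One averaging then gives $(1+K_n^2)^n\le n^2$. There is
no Kahane--Salem--Zygmund inequality or covering argument, no matrix
construction, no degree to optimize, and no division into cases. The
logarithm enters only in the last line.

The individual tools are old. Bounding a supremum through the
$L^2$~norm of a power is the usual route to inequalities of Nikol'skii
type; see~\cite{Barvinok} for its use in high dimensions.
Computation~(\ref{eqn:moment}) below is the standard proof of
Khintchine's inequality for even moments of Steinhaus sums, and such
moment bounds were applied to Sidon sets by Rudin~\cite{Rudin}.
Coefficients with geometrically decreasing moduli appear in the
one-variable work of Bombieri and Bourgain~\cite{BB}. We claim no
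novelty for the lower bound, where we follow~\cite{BK}, with
Carath\'eodory's classical positivity argument replacing Wiener's
coefficient estimate.

\begin{proof}[Proof of Theorem~\ref{main}]
Both bounds use the same fact. If a polynomial
$Q=\sum_\alpha b_\alpha z^\alpha$ has at most $N$~terms, then by the
Cauchy--Schwarz inequality and the orthonormality of the monomials,
\begin{equation}
\label{eqn:cs}
\|Q\|_\infty\le\sum_\alpha|b_\alpha|\le\sqrt N\,\|Q\|_2.
\end{equation}

For the lower bound, let $f=\sum_\alpha c_\alpha z^\alpha$ satisfy
$|f|<1$ in the open unit polydisc. After multiplying by a unimodular
constant, we may assume that $0\le c_0<1$. For $k\ge1$, put
$P_k=\sum_{|\alpha|=k}c_\alpha z^\alpha$. For each~$z$ in the open
polydisc, the positive function
$t\mapsto1-\operatorname{Re}f(e^{it}z)$ has mean $1-c_0$ and $k$th
Fourier coefficient $-P_k(z)/2$. Hence
$\|P_k\|_2\le\|P_k\|_\infty\le2(1-c_0)$. If $N_k$ is the number of
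monomials of degree~$k$, then (\ref{eqn:cs}) gives
\begin{equation*}
\sum_\alpha|c_\alpha|s^{|\alpha|}
\le c_0+2(1-c_0)\sum_{k=1}^\infty\sqrt{N_k}\,s^k.
\end{equation*}
Now $N_k\le n^k$, and $N_2=n(n+1)/2<n^2$. The last series is therefore
continuous for $0\le s<1/\sqrt n$, and at $s=1/(3\sqrt n\,)$ it is less
than $\sum_{k\ge1}3^{-k}=1/2$. It remains less than~$1/2$ at some
larger~$s$, independent of~$f$. Thus $K_n>1/(3\sqrt n\,)$.

For the upper bound, put $r=K_n$. By scaling and continuity, the
definition of~$K_n$ implies that every polynomial
$Q=\sum_\alpha b_\alpha z^\alpha$ satisfies
\begin{equation}
\label{eqn:bohr}
\sum_\alpha|b_\alpha|K_n^{|\alpha|}\le\|Q\|_\infty.
\end{equation}
For a point $w=(w_\alpha)_{\alpha\in\{0,1\}^n}$ of the
$2^n$-dimensional torus, set
\begin{equation*}
F_w(z)=\sum_{\alpha\in\{0,1\}^n}w_\alpha r^{|\alpha|}z^\alpha,
\qquad
S=\sum_{\alpha\in\{0,1\}^n}r^{2|\alpha|}=(1+r^2)^n.
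\end{equation*}
By~(\ref{eqn:bohr}), we have $S\le\|F_w\|_\infty$ for every~$w$. If
$p$~is a positive integer, then $F_w^p$ has degree at most~$p$ in
each~$z_j$, so it has at most $(p+1)^n$ terms. By~(\ref{eqn:cs}),
\begin{equation}
\label{eqn:power}
S^{2p}\le\|F_w^p\|_\infty^2\le(p+1)^n\int|F_w(z)|^{2p}\,dz.
\end{equation}

For fixed~$z$ on the torus, $F_w(z)$ is a linear form in~$w$ whose
coefficients $a_\alpha=r^{|\alpha|}z^\alpha$ satisfy
$\sum_\alpha|a_\alpha|^2=S$. Its $p$th power is
$\sum_{|\beta|=p}(p!/\beta!)\,a^\beta w^\beta$, where $\beta$ runs over
multi-indices with $2^n$~entries. Orthonormality and the multinomial
theorem give
\begin{equation}
\label{eqn:moment}
\int|F_w(z)|^{2p}\,dw
=\sum_{|\beta|=p}\Bigl(\frac{p!}{\beta!}\Bigr)^2|a^\beta|^2
\le p!\sum_{|\beta|=p}\frac{p!}{\beta!}|a^\beta|^2=p!\,S^p.
\end{equation}
Integrating~(\ref{eqn:power}) over~$w$ and dividing by~$S^p$, we obtain
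\begin{equation}
\label{eqn:key}
S^p\le(p+1)^n\,p!.
\end{equation}

Take $p=n-1$. The right-hand side is then $n^{n-1}\,n!\le n^{2(n-1)}$,
so $(1+r^2)^n=S\le n^2$. Since $x/2<\log(1+x)$ for $0<x\le1$, it
follows that $nr^2/2<2\log n$, which is the upper bound.
\end{proof}

\begin{remark}
Inequality~(\ref{eqn:key}) also contains the asymptotically sharp
constant. With $p=\lceil n\log n\rceil$, it gives
$S\le p\,(p+1)^{n/p}=O(n\log n)$. Theorem~\ref{main} shows that
$nK_n^4\to0$, so $\log S=nK_n^2+o(1)$. We recover the estimate
$\limsup_{n\to\infty}K_n\sqrt{n/\log n}\le1$ of~\cite[Remark~1]{BK}.
\end{remark}

\begin{remark}
Pellegrino and Teixeira~\cite[Theorem~D]{PT} have recently shown that
$nK_n^2=\log n+O(\log\log n)$. A small change in the proof above
reduces the error term on the upper side:
\begin{equation}
\label{eqn:refined}
nK_n^2\le\log n+\log\log\log n+O(1).
\end{equation}
Let $0<\rho<1$, and define $F_w$ and~$S$ with $r=\rho K_n$. Applied to
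$z\mapsto F_w(\rho z)$, inequality~(\ref{eqn:bohr}) shows that $S$~is
at most the supremum of~$|F_w|$ on the polydisc of radius~$\rho$. On
that polydisc, every polynomial satisfies
$|Q|^2\le(1-\rho^2)^{-n}\|Q\|_2^2$, again by the Cauchy--Schwarz
inequality. Using this in place of~(\ref{eqn:cs}), we find that
$S^p\le(1-\rho^2)^{-n}\,p!$.

For $n\ge3$, choose $\rho^2=1-1/\log n$ and
$p=\lceil n\log\log n\rceil$. Then $S\le ep$. On the other hand,
$nK_n^2<4\log n$ implies that
$\log S=n\log(1+\rho^2K_n^2)=nK_n^2+O(1)$. This
proves~(\ref{eqn:refined}).
\end{remark}

\end{document}
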